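# A single cluster law for translational and rotational dynamical heterogeneities in granular systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cyclically sheared packing, fast and slow particles form clusters whose sizes have been fitted by four power laws, two for translation and two for rotation. We study these clusters for grains that move independently in a spatially correlated mobility landscape. For a slowly varying landscape on the cubic lattice we prove that all populations whose local concentration crosses the percolation threshold obey one asymptotic law, for both cluster size and cluster shape. Strain amplitude and filter time enter only through a prefactor, and the size exponent lies between 2 and 3. For weak heterogeneity we prove, for any packing and sample size, that the four populations deviate from random picking by a common function with calculable amplitudes. An estimate based on these amplitudes, calibrated on one measured overlap and the random reference, gives all four measured mean cluster sizes to within 10%.

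---

The most and the least mobile particles of a disordered material tend to form clusters, a phenomenon known as dynamical heterogeneity (DH). Broad cluster size distributions have been found in glass-forming liquids [1,2] and in driven grains [3]. They are usually interpreted by comparing fitted exponents with those of lattice animals or of critical percolation [1,2]. This leaves open why a system should appear critical when nothing has been tuned.

The question is sharpest in the tomography experiment of Kou *et al.* [4] on cyclically sheared ellipsoids. They selected the 10% fastest and slowest particles in translation (FT, ST) and in rotation (FR, SR). Each population had a size distribution $P(s)$ that could be fitted by a power law, independent of the strain amplitude $\gamma$ and of the filter time $t_f$. The four cluster types had the same geometry, but different exponents and mean sizes.

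One route to a power law without tuning is known. Sornette pointed out that sweeping a parameter through a critical point produces one [5], and it has been seen numerically for the islands of gradient percolation [6,7]. The argument for it assumes a scaling form that is unproven in three dimensions (3d), and it does not address cluster shapes. In the present work we prove, with no scaling assumption, that this mechanism gives one law for all four populations, size by size and shape by shape. We then relate the measured differences between the populations to their translational-rotational coupling. All proofs are in the Supplementary Information (SI).

Our model has one physical hypothesis. During a time $t_f$ particle $x$ translates by a distance $D_x$ and rotates by an angle $\Theta_x$, and *given a random mobility landscape, all these variables are independent*. The simplest example is

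$$D_x=a\,m_x\eta_x,\qquad \Theta_x=a'\,m_x\eta'_x , \tag{1}$$

where $m_x$ is the local mobility and $\eta_x,\eta'_x$ are grain-scale noises. Such random-mobility descriptions are familiar from superstatistics [8], and a smooth mobility field also underlies nonlocal granular rheology [9]. The landscape and the noise may depend on $\gamma$ and $t_f$ in any way.

A population $\alpha$ consists of the particles in the upper or lower fraction $q=0.1$ of the relevant distribution. Given the landscape, particle $x$ belongs to it with a probability $p^\alpha_x$. This local concentration has mean $q$, and we call its distribution $\rho_\alpha$.

We first place the particles on the simple cubic lattice, whose site percolation threshold is $p_c$. The landscape is statistically translation invariant and varies slowly: $\ln p^\alpha_x$ and $\ln(1-p^\alpha_x)$ change by at most $1/\xi$ between neighbors. A cluster shape $A$ is a finite connected set, taken up to translation, with $s$ sites and $\ell$ adjacent outside sites (its perimeter). Let $W_\alpha(A)$ be the mean number of such clusters per site, and define

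$$U(A)=\frac{s!\,\ell!}{(s+\ell+1)!},\qquad U_s=\sum_{|A|=s}U(A). \tag{2}$$

These numbers depend only on the lattice.

**Result 1.** *Suppose that $\rho_\alpha$ has a density near $p_c$ which is continuous at $p_c$, with value $r_\alpha>0$. Then, as $s\to\infty$ with $s^2/\xi\to0$ and $\rho_\alpha$ fixed,*

$$\frac{1}{U_s}\sum_{|A|=s}\bigl|W_\alpha(A)-r_\alpha U(A)\bigr|\;\longrightarrow\;0 . \tag{3}$$

*If instead the local concentration never exceeds some $p_{\max}<p_c$, then $P_\alpha(s)$ decays exponentially.*

The condition requires no tuning. For example, it holds for any smooth periodic landscape that takes the value $p_c$ and has a nonzero gradient wherever it does so. Summing over shapes gives

$$P_\alpha(s)\simeq \frac{r_\alpha}{\kappa_\alpha}\,U_s , \tag{4}$$

where $\kappa_\alpha$ is the number of clusters per site. The population, $\gamma$, $t_f$, $q$ and the noise law therefore affect only the prefactor. The size of the displacements plays no role, so the law can hold long before the structural relaxation time. It remains to determine how $U_s$ decays.

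**Result 2.** *There are constants $c,C>0$ such that, for all $n\ge1$ and all large $s$,*

$$\sum_s sU_s\le\tfrac12,\qquad \sum_s s^2U_s=\infty, \tag{5}$$

$$c\,n^{-3}\le\sum_{s=n}^{7n}U_s\le\frac1{2n}, \tag{6}$$

$$U_s\ge \exp(-C\sqrt s\,\ln s). \tag{7}$$

By Eq. (6) the distribution is confined between two power laws on every scale. If its exponent $\tau$ is defined as the supremum of the $b$ for which $\sum_s s^{b-1}U_s$ converges, then Eq. (5) gives $2\le\tau\le3$. Equation (7) is what makes Result 1 hold at each individual size.

The value of $\tau$ is not proved here. If the usual scaling form for percolation is assumed, Sornette's argument gives $\tau=\tau_F+\sigma\approx2.64$, with the Fisher exponent $\tau_F\approx2.189$ and $\sigma\approx0.452$ [10]. Small clusters can show a much smaller slope. On a lattice with 14 neighbors, close to the Voronoi coordination of a dense packing, the local slope of $U_s$ is 1.8 between $s=1$ and 2, and 2.0 between $s=2$ and 3 (see SI). We thus predict that the four exponents fitted in Ref. [4] are effective ones, which approach a common value in larger samples.

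Equation (3) also fixes the geometry. At a given large $s$, the distribution of shapes approaches $U(A)/U_s$ in total variation, for every population and every driving. The radius of gyration and all other shape descriptors then have a common distribution.

At fixed size *and* perimeter all shapes are equally likely, as they are for randomly picked particles. Only the weight of the perimeter differs. For DH clusters $\ell/s\to(1-p_c)/p_c$, and if $q<p_c$ their perimeter is asymptotically stochastically smaller than that of random clusters of the same size. This agrees with the observation that DH clusters resemble random ones but are slightly more compact [4].

Whether the local concentration reaches $p_c$ can be inferred from the translational-rotational coupling. For a translational population $\alpha$ and a rotational population $\beta$, the probability that a member of one also belongs to the other is the overlap $O_{\alpha\beta}=\langle p^\alpha_xp^\beta_x\rangle/q$. On any packing,

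$$\mathrm{Prob}(p^\alpha_x>p_c)\ \ge\ \frac{q\,(O_{\alpha\beta}-p_c)}{1-p_c}, \tag{8}$$

and likewise for $\beta$. An overlap above $p_c$ therefore forces both populations to be supercritical somewhere.

The relevant threshold for the experiment is that of its Voronoi graph. For comparison, it is 0.145 for the Poisson-Voronoi network [11] and 0.175 for the 14-neighbor lattice [12]. The measured FT-FR overlap, 0.27, clearly exceeds both. The ST-SR overlap, about 0.15, is marginal, and the SR clusters are indeed barely larger than random ones [4].

A sample of about 1300 particles cannot reach the limit of Result 1. Our third result needs neither a lattice nor a slowly varying landscape. Take Eq. (1) with $m_x=e^{\varepsilon\phi_x}$, where $\phi$ has mean zero, unit variance and an arbitrary covariance $C_{xy}$. Let $g_\alpha=uf(u)$, where $f$ is the density of the noise and $u$ is the quantile that defines $\alpha$.

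**Result 3.** *On any finite neighbor graph, every function $Q$ of the selected set satisfies*

$$\langle Q\rangle_\alpha-\langle Q\rangle_0=\varepsilon^2g_\alpha^2\sum_{x<y}C_{xy}\langle Q\,\zeta_x\zeta_y\rangle_0+O(\varepsilon^3). \tag{9}$$

*Here $\langle\cdot\rangle_0$ refers to independent random picking, and $\zeta_x$ equals $1/q$ if $x$ is selected and $-1/(1-q)$ otherwise. Moreover,*

$$O_{\alpha\beta}=q\pm\varepsilon^2g_\alpha g_\beta/q+O(\varepsilon^3), \tag{10}$$

*with the plus sign if both populations are fast or both are slow, and the minus sign otherwise.*

The sum in Eq. (9) is the same for all four populations. To leading order, every cluster statistic thus departs from its random value in proportion to $g_\alpha^2$.

We take isotropic Gaussian noise, with three components for translation and two for the rotation of a symmetry axis. This gives, with no free parameter,

$$g^2_{\rm FT}:g^2_{\rm FR}:g^2_{\rm ST}:g^2_{\rm SR}=0.300:0.212:0.071:0.036 . \tag{11}$$

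This is the order of the measured mean cluster sizes. Equation (10) also reproduces the signs of all four measured overlaps.

The FT-FR overlap fixes $\varepsilon\approx0.26$. Since this is not very small, a comparison of magnitudes needs an interpolation, which we describe in the SI. Table I is therefore an estimate rather than a theorem. Its only inputs are that overlap and the mean size 1.94 of random clusters.

**TABLE I.** Mean cluster sizes.

| | FT | FR | ST | SR |
|---|---|---|---|---|
| Estimate | 3.6 | 3.1 | 2.3 | 2.1 |
| Experiment [4] | 3.92 | 3.16 | 2.46 | 2.04 |

For the remaining overlaps, ST-SR, ST-FR and FT-SR, Eq. (10) gives 0.13, 0.02 and 0.03. The measured values are about 0.15, 0.05 and 0.05, so the lowest order overestimates the anticorrelations.

These results also bear on the origin of the DH, which Kou *et al.* attributed to surface roughness. If the mobilities of different grains were independent, the selected sets would be exactly random, however broad the mobility distribution. Within our model roughness can supply the noise, but the clustering requires spatial correlations of the mobility.

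The theory has limits. Independence of the grain-scale noise is a hypothesis, and we have not treated the lifetime of the clusters. Results 1 and 2 are proved for the cubic lattice, not for a disordered Voronoi graph. The hypothesis can be tested on existing data: shuffling the fast and slow labels among particles with equal coarse-grained mobility should leave $P(s)$ unchanged.

In summary, a correlated mobility landscape that crosses the percolation threshold replaces four separately fitted power laws by one asymptotic law for size and shape, independent of the driving. The same landscape explains the ordering of the four cluster types and ties their sizes to the coupling between translation and rotation.

---

# Supplementary Information

**Model details**

We write $c$ and $C$ for positive constants that may change from line to line. In ordinary site percolation with density $p$, a shape $A$ has weight $w_p(A)=p^s(1-p)^\ell$, with $\ell\le6s$. The number of clusters of size $s$ per site is $n_s(p)=\sum_{|A|=s}w_p(A)$. The cluster $\mathcal C$ of the origin has size $s$ with probability $s\,n_s(p)$. Euler's beta integral gives

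$$U(A)=\int_0^1w_p(A)\,dp,\qquad U_s=\int_0^1n_s(p)\,dp .$$

Place $A$ so that it contains the origin, and let $\partial A$ be its set of perimeter sites. Conditional independence gives

$$W_\alpha(A)=\Bigl\langle\prod_{x\in A}p^\alpha_x\prod_{x\in\partial A}(1-p^\alpha_x)\Bigr\rangle .$$

There are at most $7s$ factors, and each belongs to a site within $s$ steps of the origin. Replacing every $p_x^\alpha$ by $p_0^\alpha$ therefore yields

$$e^{-7s^2/\xi}\le \frac{W_\alpha(A)}{\int w_p(A)\,\rho_\alpha(dp)}\le e^{7s^2/\xi}. \tag{S1}$$

We use three standard facts about site percolation on $\mathbb Z^3$.

(i) For $p<p_c$, $\mathrm{Prob}_p(|\mathcal C|\ge s)$ decays exponentially in $s$. As $p\uparrow p_c$, the mean size obeys $\chi(p)=\langle|\mathcal C|\rangle_p\ge c/(p_c-p)$ [13].

(ii) For each $\delta>0$, $n_s(p)\le C\exp(-cs^{2/3})$ for all $p\in[p_c+\delta,1]$ [14]. The constants are uniform in $p$ because the underlying block argument needs only that an event in a finite box has probability close to one. This is an open condition in $p$, and the interval is compact.

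(iii) The probability that two increasing events occur on disjoint sets of sites is at most the product of their probabilities [15].

Since the tail in (i) increases with $p$, facts (i) and (ii) imply that for each $\delta>0$

$$\sup_{|p-p_c|\ge\delta}n_s(p)\le C\exp(-cs^{2/3}). \tag{S2}$$

**Size distribution**

*Proof of Eq. (5).* We have $\sum_s s\,n_s(p)\le p$, and integration gives the first bound. By (i), $\sum_s s^2U_s\ge\int_0^{p_c}\chi(p)\,dp=\infty$.

*Proof of Eq. (6).* The upper bound follows from Eq. (5). For the lower bound we use a tree-splitting argument of the kind employed in Ref. [16]. For $p<p_c$ let

$$\chi_n(p)=\sum_{k\ge n}k^2n_k(p).$$

Let $E(u,v)$ be the increasing event that $u$ is connected to $v$ and that the cluster of $u$ has at least $n$ sites. Then $\sum_v\mathrm{Prob}_p\,E(u,v)=\chi_n(p)$.

Suppose that $|\mathcal C|=M\ge7n$, and take a spanning tree of $\mathcal C$. The tree has a vertex whose branches all contain at most $M/2$ sites. Cut the edge from this vertex to its largest branch. Since degrees are at most 6, both parts contain at least $(M-1)/6\ge M/7\ge n$ sites.

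Call the cut edge $(y,y')$, with $y$ in the part that contains the origin. For each of the at least $M/7$ sites $x$ in the other part, $E(0,y)$ and $E(y',x)$ occur on disjoint sets of sites. Summing over $y$, its six neighbors $y'$, and $x$, and using (iii), we obtain

$$\chi_{7n}(p)\le 42\,\chi_n(p)^2 .$$

By (i), $\chi_n$ is continuous on $[0,p_c)$. It vanishes at $p=0$, and it diverges at $p_c$ because $\chi_n\ge\chi-n$. Hence there is a $p_n<p_c$ with $\chi_n(p_n)=1/84$. There $\chi_{7n}(p_n)\le1/168$, so that

$$\sum_{k=n}^{7n-1}k^2n_k(p_n)\ge\frac1{168}. \tag{S3}$$

Next, $\binom{s+\ell}{s}w_p(A)\le1$ for every $p$. This means $U(A)\ge w_p(A)/(s+\ell+1)$, and therefore

$$U_s\ge\frac{n_s(p)}{7s+1}\qquad\text{for every }p. \tag{S4}$$

Equations (S3) and (S4) give the lower bound in Eq. (6).

*Proof of Eq. (7).* We use the classical concatenation of clusters [17]. Given shapes $A$ and $B$, place the lexicographically first site of $B$ one step beyond the last site of $A$, along the first axis. The union is a shape whose perimeter is at most the sum of the two perimeters. For given sizes it determines $A$ and $B$. Thus

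$$n_{k+k'}(p)\ge n_k(p)\,n_{k'}(p).$$

For large $s$ set $n=\lceil\sqrt s\,\rceil$. By Eq. (S3) there is a $k$ with $n\le k<7n$ and $n_k(p_n)\ge cn^{-3}$. Also $p_c/2\le p_n<p_c$, because $\chi_n(p_c/2)\to0$.

Write $s=jk+h$ with $0\le h<k$, so that $j\le\sqrt s$. A straight rod shows that $n_h(p_n)\ge[p_n(1-p_n)^6]^h\ge e^{-Ch}$, where we set $n_0=1$. Concatenation now gives

$$n_s(p_n)\ge(cn^{-3})^{j}e^{-Ch}\ge\exp(-C\sqrt s\,\ln s),$$

and Eq. (S4) completes the proof of Result 2.

**Common law and cluster shapes**

*Proof of Result 1.* Let $\omega(\delta)$ be the supremum of $|\rho_\alpha(p)-r_\alpha|$ over $|p-p_c|<\delta$. Splitting the $p$ integral at $|p-p_c|=\delta$ gives

$$\sum_{|A|=s}\Bigl|\int w_p(A)\rho_\alpha(dp)-r_\alpha U(A)\Bigr|\le\omega(\delta)\,U_s+(1+r_\alpha)\sup_{|p-p_c|\ge\delta}n_s(p).$$

By Eqs. (S2) and (7), the last term divided by $U_s$ is at most $C\exp(-cs^{2/3}+C\sqrt s\ln s)$, which tends to zero. Letting $s\to\infty$ and then $\delta\to0$ shows that the left side is $o(U_s)$.

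By Eq. (S1), replacing the integral by $W_\alpha(A)$ adds an error of at most $(e^{7s^2/\xi}-1)(r_\alpha+o(1))U_s$. This proves Eq. (3). Dividing by the total weight at size $s$ gives the convergence of the shape distributions.

If $p^\alpha_x\le p_{\max}<p_c$ everywhere, the selected set can be coupled to lie inside ordinary percolation at $p_{\max}$. Exponential decay then follows from (i).

*Perimeters.* At fixed $s$, give the pair $(A,p)$ the probability $w_p(A)\,dp/U_s$. The marginal law of $A$ is $U(A)/U_s$. The marginal law of $p$ concentrates at $p_c$, by Eqs. (S2) and (7).

Given $A$, the variable $p$ has a beta distribution with mean $(s+1)/(s+\ell+2)$ and variance below $1/s$. Hence $s/(s+\ell)\to p_c$ in probability.

For $p>q$ the ratio $w_p(A)/w_q(A)$ decreases with $\ell$ at fixed $s$. The perimeter under $w_p$ is therefore stochastically smaller than under $w_q$. If $q<p_c$, the values $p>q$ carry all but a vanishing part of the weight, which gives the comparison with random clusters.

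*Small clusters.* Consider the body-centered cubic lattice with first and second neighbors. Its shapes are:

- one monomer, with $\ell=14$;
- 4 dimers with $\ell=20$ and 3 with $\ell=22$;
- 12, 16, 24, 12 and 3 trimers, with $\ell=25$, 26, 28, 29 and 30, respectively.

Equation (2) gives $U_1=4.17\times10^{-3}$, $U_2=1.19\times10^{-3}$ and $U_3=5.29\times10^{-4}$, from which the quoted slopes follow.

**Overlaps and mean sizes**

*Proof of Eq. (8).* Average the inequality $p^\alpha p^\beta\le p_c\,p^\beta+(1-p_c)\mathbf 1\{p^\alpha>p_c\}$ and use $\langle p^\beta\rangle=q$.

*Proof of Result 3.* We assume that $\phi$ is bounded, is independent of the noise, and has the same one-particle law everywhere. We also assume that the noises are identically distributed from particle to particle, with a smooth density that is positive at the quantile.

The density of $\ln\eta$ at the quantile is $g_\alpha$. Since $\langle\phi_x\rangle=0$, the implicit function theorem shows that the selection threshold shifts only at order $\varepsilon^2$. Thus

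$$\delta_x:=p^\alpha_x-q=\pm\varepsilon g_\alpha\phi_x+O(\varepsilon^2),$$

with the plus sign for fast populations. By the definition of the threshold, $\langle\delta_x\rangle=0$ exactly.

Given the landscape, the probability of a selected set equals its probability under random picking multiplied by $\prod_x(1+\zeta_x\delta_x)$. We expand this finite product and average over the landscape. The linear terms vanish, the pair terms give $\varepsilon^2g_\alpha^2C_{xy}\zeta_x\zeta_y+O(\varepsilon^3)$, and all other terms are $O(\varepsilon^3)$. This proves Eq. (9). Equation (10) follows from $\langle p^\alpha_xp^\beta_x\rangle=q^2+\langle\delta_x^\alpha\delta_x^\beta\rangle$.

*Gaussian noise.* For $k$ components, $g=2yf_k(y)$, where $f_k$ is the chi-square density and $y$ is its 90% or 10% quantile. For $k=3$, $y=6.251$ and $0.584$ give $g_{\rm FT}=0.548$ and $g_{\rm ST}=0.266$. For $k=2$, $y=4.605$ and $0.211$ give $g_{\rm FR}=0.461$ and $g_{\rm SR}=0.190$.

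*Estimate in Table I.* For a slowly varying landscape the mean cluster size is

$$\bar s_\alpha=\frac{q}{\int\kappa(p)\,\rho_\alpha(dp)},$$

where $\kappa(p)$ is the number of clusters per particle for random picking at density $p$. We make two uncontrolled approximations.

First, we set $\kappa(p)=pe^{-\lambda p}$. This is correct as $p\to0$, and it reproduces the measured random value 1.94 if $\lambda=6.63$.

Second, we take $\rho_\alpha$ to be a gamma distribution with mean $q$ and the leading-order variance $\varepsilon^2g_\alpha^2\equiv q\theta_\alpha$. Then

$$\bar s_\alpha=(1+\lambda\theta_\alpha)^{1+q/\theta_\alpha}.$$

Equation (10) with $O_{\rm FT,FR}=0.27$ gives $\varepsilon^2=0.067$. Hence $\theta_\alpha=0.202$, $0.143$, $0.048$ and $0.024$ for FT, FR, ST and SR, which yields Table I.
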